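\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bs{B_s \to \mu^+ \mu^-}
\def\sn{\tilde\nu}
\def\Rb{\overline R}
\def\Ad{{\cal A}_{\Delta\Gamma}}
\def\Tr{{\rm Tr}\,}
\begin{document}

\begin{center}
{\Large\bf $\bs$ decay and neutrino masses in the\\[2mm]
R-parity violating minimal supergravity}
\vskip 15pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sneutrino exchange generates two scalar amplitudes of opposite chirality in
$\bs$. Together they can cancel the standard model amplitude or reverse its
sign, and a reversed sign cannot be detected in this decay. We show that
neutrino masses bound the product of the two amplitudes. For real couplings and
$\mu>0$ the bound holds with the bilinear terms and 33 of the 36 lepton number
violating trilinear couplings free, whatever the cancellations among the tree
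level and trilinear one loop mass terms. If the remaining mass terms are small,
it is two to four orders of magnitude stronger at large $\tan\beta$ than the
limit from present $\bs$ data. It excludes a sign reversal by sneutrinos, and
fixes the lowest branching ratio at $1.7\times10^{-9}$ when the Higgs penguin
interferes constructively. Adding $B_s$ mixing, we obtain a lower bound on the
product, a bound for complex couplings, and a gap in the allowed mass
eigenstate rate asymmetry.
\end{abstract}

\section{Introduction}

Flavor changing neutral currents arise only through loops in the standard model
(SM), so heavy particles with small couplings can compete with them. The decay
$\bs$ is in addition helicity suppressed, which makes it the best probe of
scalar $b\to s\mu^+\mu^-$ operators. Its SM branching ratio is
$(3.66\pm0.14)\times10^{-9}$ \cite{sm}, and the most precise measurement is
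\cite{lhcb}
\be
Br(\bs)=\left(3.25^{+0.26+0.13}_{-0.25-0.12}\right)\times10^{-9}\;.
\label{exp}
\ee

In R-parity violating (RPV) minimal supergravity (mSugra), scalar operators come
from Higgs penguins and from tree level sneutrino exchange. Alok and Gupta
\cite{ag} scanned this model at large $\tan\beta$, without imposing neutrino
masses, and found branching ratios as low as $2\times10^{-12}$ for $\mu>0$.
Eq.~(\ref{exp}) excludes such a rate, but it does not exclude the large
amplitudes needed to produce it. The limits on the RPV couplings in
\cite{llg,dns} are obtained for one product of couplings at a time. When both
chiralities are present, the data allow a ring in the plane of the two
amplitudes \cite{agc,ans}. At one point of this ring the total amplitude is the
negative of the SM one, a possibility stressed for RPV by Yeghiyan \cite{yeg}.
A lifetime measurement cannot resolve this ambiguity, and semileptonic decays
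are not sensitive enough to scalar operators \cite{ans}. Nor can $B_s$ mixing
\cite{gol} resolve it alone, since mixing does not involve the sneutrino
coupling to muons.

The same couplings generate neutrino masses \cite{hs,rev}. The resulting limits
on couplings and their products are well known \cite{rbr,al}, also in mSugra
\cite{add,dhg}, and the flavor structures of the mass matrix are classified in
\cite{dkn}. Multiplying individual limits suggests that the two sneutrino
amplitudes cannot both be large. It does not prove this, because several
couplings are then present at once and their contributions to the mass matrix
may cancel.

In this paper we derive bounds which allow for these cancellations. We project
the neutrino mass matrix on the direction in flavor space singled out by the
sneutrino couplings to muons. For $\mu>0$ the tree level term and the flavor
diagonal loops then become squares with a common sign, while the $s$--$b$ loop
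becomes the product of the two $\bs$ amplitudes. In the trace, the $s$--$b$ loop
becomes the $B_s$ mixing amplitude. To our knowledge the inequalities which
follow are new. Among their consequences is that the lower limit of about half
the SM rate, known for one chirality \cite{acsy,bfgk}, extends to the RPV model
with both.

Sec.~\ref{eft} sets up the effective theory. Sec.~\ref{model} gives the
amplitudes and derives the bounds. Sec.~\ref{res} applies them to the branching
ratio and to the parameter space, and Sec.~\ref{concl} summarizes.

\section{$\bs$ in the low energy effective theory}
\label{eft}

We write the effective Lagrangian as
\be
{\cal L}=K(\bar s\gamma_\alpha P_Lb)(\bar\mu\gamma^\alpha\gamma_5\mu)
+Z_0\left[z\,(\bar sP_Rb)(\bar\mu P_L\mu)+z'(\bar sP_Lb)(\bar\mu P_R\mu)\right]
+{\rm h.c.},
\label{leff}
\ee
\be
K=\frac{G_F\alpha}{\sqrt2\pi}V_{tb}V_{ts}^*C_{10}\;,\qquad
Z_0=\frac{4m_\mu(m_b+m_s)}{m_{B_s}^2}K\;.
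\ee
Phases are chosen so that $K$ and the fermion masses are positive. As in
\cite{ag}, we keep the axial vector term at its SM value and so omit squark
exchange. This assumption enters the predictions for the observables, but not
the bounds of Sec.~\ref{bounds}. We drop corrections of order
$4m_\mu^2/m_{B_s}^2<0.2\%$.

The pseudoscalar and scalar amplitudes, in units of the SM amplitude, are
\be
P=1-z-z'\;,\qquad S=z-z'\;.
\ee
The time integrated branching ratio is given by \cite{db,bfgk}
\be
\Rb\equiv\frac{Br}{Br_{\rm SM}}
=\frac{|P|^2+|S|^2+y_s\,{\rm Re}\left[(P^2-S^2)e^{-i\phi}\right]}{1+y_s}\;,
\label{R}
\ee
with $Br_{\rm SM}=\tau_HK^2f_{B_s}^2m_{B_s}m_\mu^2/8\pi$. Here $\tau_H$ is the
lifetime of the heavy mass eigenstate, $y_s=\Delta\Gamma_s/2\Gamma_s$, and
$\phi$ is the new physics phase in $B_s$ mixing. For real couplings $\phi=0$,
and the rate and the mass eigenstate rate asymmetry are
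\be
\Rb=(1-u)^2+\eta u^2-4\eta\,zz'\;,\qquad \Ad=\frac{P^2-S^2}{P^2+S^2}\;,
\label{Rreal}
\ee
where $u=z+z'$ and $\eta=(1-y_s)/(1+y_s)$. The rate vanishes at $z=z'=1/2$, and
the amplitude is reversed at $z=z'=1$. Both require a large positive $zz'$.

\section{$\bs$ and neutrino masses in the RPV mSugra}
\label{model}

The lepton number violating superpotential is
\be
W=\tfrac12\lambda_{ijk}L_iL_jE^c_k+\lambda'_{ijk}L_iQ_jD^c_k+\kappa_iL_iH_u\;,
\qquad \lambda_{ijk}=-\lambda_{jik}\;.
\ee
All parameters are taken at the superpartner mass scale, in the basis where the
sneutrino vacuum expectation values vanish and the charged lepton and down quark
masses are diagonal. Following \cite{ag}, the sfermion mass matrices are flavor
diagonal. The R-parity conserving (RPC) soft terms are real. We use the usual
convention with positive gaugino masses, real gaugino couplings, and left-right
sfermion mass terms
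\be
m^2_{LR,f}=-m_fX_f\;,\qquad X_f=\mu\tan\beta-A_f\;.
\ee
For $\mu>0$ and $\tan\beta>30$, $X_f$ is positive unless $A_f>30\mu$. We neglect
sneutrino--Higgs mixing in the exchange amplitudes.

\subsection{Contribution from the Higgs and RPC sectors}

Up to terms of order $m_s/m_b$, these sectors contribute only to $z$. We call
their sum $z_H$. It is real, and its leading term is \cite{acsy,ans}
\be
z_H=\frac{\pi m_{B_s}^2}{\alpha_2Y_0m_A^2}\,
\frac{\epsilon_{FC}\tan^3\beta}
{(1+\epsilon_b\tan\beta)(1+\epsilon_0\tan\beta)(1+\epsilon_\ell\tan\beta)}\;.
\label{zH}
\ee
Here $Y_0\simeq0.95$, the $\epsilon$'s are loop induced Higgs couplings, and
$\epsilon_{FC}$ has the sign of $\mu A_t$. Thus $z_H<0$ in the usual mSugra case
$\mu>0$, $A_t<0$. We keep $z_H$ as a free parameter.

\subsection{Contribution from the RPV sector}

Define vectors in sneutrino flavor space by
\be
a^{jk}_i=\frac{\lambda'_{ijk}}{m_{\sn_i}}\;,\qquad
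l^{jk}_i=\frac{\lambda_{ijk}}{m_{\sn_i}}\;,\qquad
\hat\kappa_i=\frac{\kappa_i}{m_{\sn_i}}\;,\qquad c=l^{22}\;,
\ee
and their scalar products
\be
G=c^\dagger c\;,\qquad Z_{jk}=c^\dagger a^{jk}\;,\qquad
H_{jk}=(a^{jk})^\dagger a^{kj}\;.
\ee
Antisymmetry gives $c_2=0$. The sneutrinos couple through
$-\sn_iJ_i+{\rm h.c.}$, where
$J_i=\lambda'_{ijk}\bar d_kP_Ld_j+\lambda_{ijk}\bar e_kP_Le_j$. Integrating them
out gives $\sum_iJ_i^\dagger J_i/m_{\sn_i}^2$, which contains
\be
Z_{23}^*(\bar sP_Rb)(\bar\mu P_L\mu)+Z_{32}(\bar sP_Lb)(\bar\mu P_R\mu)
+H_{23}(\bar sP_Rb)(\bar sP_Lb)\;.
\ee
The last term mediates $B_s$ mixing. Comparing the others with
eq.~(\ref{leff}),
\be
z=z_H+\zeta\;,\qquad \zeta=Z_{23}^*/Z_0\;,\qquad z'=Z_{32}/Z_0\;.
\ee

\subsection{Contributions to the neutrino mass matrix}

The tree level and trilinear one loop terms are standard \cite{hs,rev}. We recall
how they arise because their relative sign is essential. Mass terms are written
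as ${\cal L}=-\frac12M\psi\psi+{\rm h.c.}$

The neutralino seesaw $-m^TM_\chi^{-1}m$ gives $-t\,\kappa_i\kappa_{i'}$, where
\be
t=\frac{m_Z^2\cos^2\beta}{\mu^2M_0-\mu\, m_Z^2\sin2\beta}\;,\qquad
\frac1{M_0}=\frac{\sin^2\theta_W}{M_1}+\frac{\cos^2\theta_W}{M_2}\;.
\ee
Since $|\mu|M_0\gg m_Z^2\sin2\beta$ in mSugra, $t$ is positive.

In a background of squark fields, the same seesaw through the quark $d_j$ gives
$-\lambda'_{ijk}\lambda'_{i'kj}\tilde d^c_k\tilde d_k/m_j+(i\leftrightarrow i')$.
To form the loop, with Euclidean momentum $p$, replace $1/m_j$ by $m_j/p^2$ and
$\tilde d^c_k\tilde d_k$ by its propagator
$-m^2_{LR,k}/[(p^2+m_{k1}^2)(p^2+m_{k2}^2)]$. Here $m_{k1},m_{k2}$ are the two
squark masses. Integrating over $p$ and summing over color gives
\be
-\frac{3}{16\pi^2}\lambda'_{ijk}\lambda'_{i'kj}\frac{m_jm_kX_k}{\tilde m_k^2}
+(i\leftrightarrow i')\;,\qquad
\tilde m_k^2\equiv\frac{m_{k1}^2-m_{k2}^2}{\ln(m_{k1}^2/m_{k2}^2)}\;.
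\ee
The slepton loop has the same form without the color factor. Hence the neutrino
mass matrix is $M_\nu=-{\cal M}+\Delta$, with
\be
{\cal M}_{ii'}=t\,\kappa_i\kappa_{i'}
+\sum_{j,k}\left(w^e_{jk}\lambda_{ijk}\lambda_{i'kj}
+w^d_{jk}\lambda'_{ijk}\lambda'_{i'kj}\right),
\label{M}
\ee
\be
w^f_{jk}=\frac{n_f\,m_jm_k}{16\pi^2}
\left(\frac{X_j}{\tilde m_j^2}+\frac{X_k}{\tilde m_k^2}\right),
\qquad n_e=1,\quad n_d=3\;.
\ee
For $X_f>0$ every coefficient in eq.~(\ref{M}) is positive. We abbreviate
$w_\mu=w^e_{22}$ and $w_{sb}=w^d_{23}$.

The remainder $\Delta$ contains loops with bilinear insertions \cite{dkn},
sfermion flavor mixing, higher orders, and any other source of neutrino mass. We
do not compute it, but carry it through the bounds. Let $\|\cdot\|$ be the
largest singular value of a matrix and $\|\cdot\|_1$ the sum of its singular
values, and define
\be
\bar m=m_\nu^{\rm max}+\|\Delta\|\;,\qquad
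\bar\Sigma=\sum m_\nu+\|\Delta\|_1\;.
\ee
If $m_{\sn}$ is the lightest sneutrino mass, the rescaled matrix
$\hat M_{ii'}={\cal M}_{ii'}/m_{\sn_i}m_{\sn_{i'}}$ obeys
\be
\|\hat M\|\le\rho\equiv\bar m/m_{\sn}^2\;,\qquad
\|\hat M\|_1\le\sigma\equiv\bar\Sigma/m_{\sn}^2\;.
\label{norms}
\ee

\subsection{Bounds on the sneutrino amplitudes}
\label{bounds}

\paragraph{Real couplings.}
Let the RPV couplings be real, let all $X_f>0$, and set
$\lambda_{131}=\lambda_{132}=\lambda_{231}=0$. The $\kappa_i$, the other six
$\lambda_{ijk}$ and all 27 $\lambda'_{ijk}$ are arbitrary. We show that
\be
-\frac{T^2}{2w_\mu}\;\le\;Q\equiv\sum_{j<k}w^d_{jk}Z_{jk}Z_{kj}
\;\le\;\frac{\rho^2}{8w_\mu}\;,\qquad G\le\frac T{w_\mu}\;,
\label{main}
\ee
where $T=\sigma+2\sum_{j<k}w^d_{jk}|H_{jk}|$.

Split $\hat M=\Pi+N$, with
\be
N=\sum_{j<k}w^d_{jk}\left[a^{jk}(a^{kj})^T+a^{kj}(a^{jk})^T\right].
\ee
For a real vector $x$, eq.~(\ref{M}) gives
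\begin{align}
x^T\Pi x={}&t\,(x\cdot\hat\kappa)^2
+\sum_k\left[w^d_{kk}(x\cdot a^{kk})^2+w^e_{kk}(x\cdot l^{kk})^2\right]\nonumber\\
&+2\sum_{j<k}w^e_{jk}(x\cdot l^{jk})(x\cdot l^{kj})\;.
\label{Pi}
\end{align}
Let $e_i$ be the flavor unit vectors. The three vanishing couplings imply that
$l^{31}=0$ and that $l^{12}$, $l^{32}$ are parallel to $e_2$. By antisymmetry
$l^{21}$, $l^{23}$ are orthogonal to $e_2$. The second line of eq.~(\ref{Pi})
therefore vanishes whenever $x$ is parallel or orthogonal to $e_2$.

If $c=0$ there is nothing to prove. Otherwise $n=c/\sqrt G$ is orthogonal to
$e_2$, and we complete these two to an orthonormal basis $(n,n',e_2)$. In this
basis
\be
\Pi_{nn}\ge w_\mu G\;,\qquad \Pi_{n'n'}\ge0\;,\qquad \Pi_{22}\ge0\;,\qquad
N_{nn}=2Q/G\;.
\ee
It follows that
\be
2Q=G\,(\hat M_{nn}-\Pi_{nn})\le G\,(\rho-w_\mu G)\le\frac{\rho^2}{4w_\mu}\;,
\ee
which is the upper bound.

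Next, $\Tr N=2\sum_{j<k}w^d_{jk}H_{jk}$. The moduli of the diagonal entries of
$\hat M$ add up to at most $\|\hat M\|_1\le\sigma$. Therefore
\be
w_\mu G\le\Pi_{nn}\le\Tr\Pi=\Tr\hat M-\Tr N\le T\;,
\ee
\be
2Q/G\ge\hat M_{nn}-\Tr\Pi=\Tr N-\hat M_{n'n'}-\hat M_{22}\ge-T\;.
\ee
Together these give $2Q\ge-TG\ge-T^2/w_\mu$, and eq.~(\ref{main}) is proved.

Suppose that for each $k=2,3$ one of $a^{1k}$, $a^{k1}$ vanishes, and that $B_s$
mixing requires $|H_{23}|\le h$. Then $Q=w_{sb}Z_0^2\zeta z'$, so
\be
-\epsilon_-\le\zeta z'\le\epsilon_+\;,\qquad
\epsilon_+=\frac{\rho^2}{8w_\mu w_{sb}Z_0^2}\;,\qquad
\epsilon_-=\frac{(\sigma+2w_{sb}h)^2}{2w_\mu w_{sb}Z_0^2}\;.
\label{eps}
\ee
In Sec.~\ref{res} we use data to remove the condition on $a^{1k}$, $a^{k1}$ from
the upper bound.

Neither constant can be improved using eq.~(\ref{norms}) and, for $\epsilon_-$,
the mixing limit. Take degenerate sneutrinos and keep only $c$, $a^{23}$,
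$a^{32}$. The upper bound is reached when all three are parallel to $e_1$ with
$w_\mu G=2w_{sb}H_{23}=\rho/2$, for which $\hat M=\rho\,e_1e_1^T$. With
$T=\sigma+2w_{sb}h$, the lower bound is reached for
\be
c=\sqrt{\frac T{w_\mu}}\,e_1\;,\quad
a^{23}=\frac{\sqrt\sigma\,e_3+\sqrt T\,e_1}{\sqrt{2w_{sb}}}\;,\quad
a^{32}=\frac{\sqrt\sigma\,e_3-\sqrt T\,e_1}{\sqrt{2w_{sb}}}\;,
\ee
for which $\hat M=\sigma\,e_3e_3^T$ and $H_{23}=-h$. Each example saturates the
one norm that appears in its bound; neither is a fit to oscillation data.

For $\mu<0$ the loops change sign and the tree term does not. Eq.~(\ref{eps})
then holds with $w\to|w|$, provided that the tree term is counted in $\Delta$.
The proviso is necessary, because $\kappa_i=\sqrt{|w_\mu|/t}\,\lambda_{i22}$
cancels the muon loop for any $\lambda_{i22}$.

\paragraph{Complex couplings.}
With arbitrary phases the squares in eq.~(\ref{Pi}) need not be positive. We
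then keep in ${\cal M}$ only the loops of $\lambda_{i22}$, $\lambda'_{i23}$ and
$\lambda'_{i32}$, and count everything else, including the tree term, in
$\Delta$. For any phases and flavor directions of these couplings, and either
sign of $\mu$, we show that
\be
|\zeta z'|\le\epsilon_-\;.
\label{complex}
\ee

An overall sign is immaterial, so take $w_\mu,w_{sb}>0$. Write $a=a^{23}$ and
$b=a^{32}$, so that $\hat M=w_\mu cc^T+N$ with $N=w_{sb}(ab^T+ba^T)$. A unitary
change of basis brings the vectors to $a=(|a|,0,0)$ and $b=(b_1,b_2,0)$. The
nonzero block of $N$ is then
\be
w_{sb}|a|\begin{pmatrix}2b_1&b_2\\ b_2&0\end{pmatrix}.
\ee
Its singular values $s_1\ge s_2$ satisfy
$s_1^2+s_2^2=w_{sb}^2|a|^2(4|b_1|^2+2|b_2|^2)$ and
$s_1s_2=w_{sb}^2|a|^2|b_2|^2$. Hence $s_1-s_2=2w_{sb}|H_{23}|$.

Mirsky's inequality \cite{mirsky} states that the ordered singular values of any
two matrices $U,V$ obey $\sum_i|s_i(U)-s_i(V)|\le\|U-V\|_1$. For $U=N$ and
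$V=-w_\mu cc^T$ it reads
\be
|s_1-w_\mu G|+s_2\le\sigma\;.
\ee
With $T=\sigma+2w_{sb}h$, this gives $s_1\le T$ and
$w_\mu G\le\sigma+s_1-s_2\le T$. Finally
\be
2w_{sb}|Z_{23}Z_{32}|=|c^\dagger Nc^*|\le s_1G\le T^2/w_\mu\;,
\ee
which is eq.~(\ref{complex}). In physical terms, the quark and lepton loops can
cancel only if $a$ and $b$ are parallel, and that is when $B_s$ mixing is
largest.

\section{Numerical Results}
\label{res}

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|l|}
\hline
$m_{B_s}=5.367$ GeV & $m_b(1\,{\rm TeV})=2.4$ GeV\\
$f_{B_s}=0.2303$ GeV & $m_s(1\,{\rm TeV})=0.045$ GeV\\
$\tau_H=1.62$ ps & $m_b(m_b)=4.18$ GeV, $m_s(m_b)=0.08$ GeV\\
$y_s=0.06$ & $m_d/m_s=0.05$, $m_\mu=0.1057$ GeV\\
$\Delta M_s=17.77$ ps$^{-1}$ & $|V_{td}/V_{ts}|=0.21$, $f_K=0.156$ GeV\\
\hline
\end{tabular}
\caption{\small\sf Input values.}
\label{inputs}
\end{center}
\end{table}

All numbers below follow by inserting Table~\ref{inputs} into closed formulas.
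The SM rate fixes $K=3.43\times10^{-9}\,{\rm GeV}^{-2}$, and thus
$Z_0=1.23\times10^{-10}\,{\rm GeV}^{-2}$ at 1 TeV.

The sneutrino contribution to $B_s$ mixing is
\be
|M_{12}^{\sn}|=\frac{\eta_4B_4}{4}f_{B_s}^2m_{B_s}
\left[\frac{m_{B_s}^2}{(m_b+m_s)^2}+\frac16\right]|H_{23}|
=0.39\,{\rm GeV}^3\,|H_{23}|\;.
\ee
Here the masses and $B_4=1.03$ \cite{hpqcd} are taken at the scale $m_b$, and
$\eta_4=(4.18/2.4)^2$ is the leading order running. We allow this contribution
to be $20\%$ of $\Delta M_s/2$, which gives
$h=3.0\times10^{-12}\,{\rm GeV}^{-2}$.

For a common $X$, a smuon mass $\tilde m_\ell$ and a down squark mass
$\tilde m_q$, eq.~(\ref{eps}) becomes
\be
\epsilon_+=\frac{8\pi^4\bar m^2}{3m_\mu^2m_sm_bX^2Z_0^2}
\frac{\tilde m_\ell^2\tilde m_q^2}{m_{\sn}^4}
=5.7\times10^{-5}\left(\frac{\bar m}{0.1\,{\rm eV}}\,
\frac{50\,{\rm TeV}}X\,\frac{\tilde m_\ell\tilde m_q}{m_{\sn}^2}\right)^2,
\ee
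\be
\sqrt{\epsilon_-}=\frac{2\bar\Sigma}{\bar m}\sqrt{\epsilon_+}
+0.186\,\frac{\tilde m_\ell}{\tilde m_q}\;.
\ee
Only ratios of sfermion masses appear, and $X\simeq\mu\tan\beta$ grows with the
superpartner scale. A heavier spectrum therefore strengthens the bounds. The
coefficients are leading order values, which scale dependence and threshold
corrections may shift by roughly a factor of two.

Table~\ref{out} shows two spectra. Rows A and B use $\sum m_\nu<0.12$ eV
\cite{planck}, which with oscillation data implies $m_\nu^{\rm max}<0.06$ eV,
and neglect $\Delta$. Rows A$'$ and B$'$ use only the laboratory limit of
0.45 eV \cite{katrin}. They also cover the cosmological limit with $\|\Delta\|$
up to 0.39 eV.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
 & $X$ & $\tilde m_q/m_{\sn}$ & $\bar m,\ \bar\Sigma$ & $\epsilon_+$ &
$\epsilon_-$ & \multicolumn{2}{c|}{$10^9\,Br\ge$}\\
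 & (TeV) & & (eV) & & & real & complex\\
\hline
A & 50 & 2 & 0.06, 0.12 & $8.2\times10^{-5}$ & 0.017 & 1.72 & 1.47\\
B & 30 & 4 & 0.06, 0.12 & $9.1\times10^{-4}$ & 0.028 & 1.71 & 1.31\\
A$'$ & 50 & 2 & 0.45, 1.35 & $4.6\times10^{-3}$ & 0.25 & 1.65 & --\\
B$'$ & 30 & 4 & 0.45, 1.35 & $0.051$ & 2.0 & 0.97 & --\\
\hline
\end{tabular}
\caption{\small\sf The bounds of eq.~(\ref{eps}) for $\tilde m_\ell=m_{\sn}$, and
the lower limits of eq.~(\ref{floor}) for $z_H\le0$.}
\label{out}
\end{center}
\end{table}

We now free the first generation couplings. Since
$-Z_{1k}Z_{k1}\le(Z_{1k}-Z_{k1})^2/4$, eq.~(\ref{main}) gives
\be
\zeta z'\le\epsilon_++\delta\;,\qquad
\delta=\frac{m_d}{m_s}\frac{(Z_{13}-Z_{31})^2}{4Z_0^2}
+\frac{m_d}{m_b}\frac{(Z_{12}-Z_{21})^2}{4Z_0^2}\;.
\label{delta}
\ee
The two differences are the sneutrino parts of the scalar amplitudes in
$B^0\to\mu^+\mu^-$ and $K_S\to\mu^+\mu^-$. The $B^0$ rate is below twice its SM
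value at $2\sigma$ \cite{lhcb}. The analogue of eq.~(\ref{R}) then gives
$|Z_{13}-Z_{31}|\le(\sqrt2+|z_H|)|V_{td}/V_{ts}|Z_0$. For the kaon, the scalar
amplitude alone gives
\be
\Gamma(K_S\to\mu^+\mu^-)=\frac{f_K^2m_K^5(Z_{12}-Z_{21})^2}{64\pi(m_s+m_d)^2}
\left(1-\frac{4m_\mu^2}{m_K^2}\right)^{3/2}.
\ee
The limit $2.1\times10^{-10}$ on this branching ratio \cite{ks} implies
$|Z_{12}-Z_{21}|<0.4\,Z_0$, with room for interference with the small SM
amplitude. For $|z_H|\le0.3$ the two terms of $\delta$ are below
$1.7\times10^{-3}$ and $4\times10^{-5}$. Freeing all 27 $\lambda'_{ijk}$ thus adds
less than $2\times10^{-3}$ to $\epsilon_+$.

\subsection{Predictions for the lowest $\bs$ branching ratio}

Let $r=\min(1,|1-2z_H|)$. We show that
\be
\Rb\ge\frac{1-y_s}2\,r^2-4\epsilon\;.
\label{floor}
\ee
For real couplings and $z_H\le1/2$, $\epsilon\ge0$ is any upper bound on
$\zeta z'$, such as $\epsilon_+$ or $\epsilon_++\delta$. In all other cases it is
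any upper bound on $|\zeta z'|$, such as $\epsilon_-$.

Put $x_1=|1-2z|$ and $x_2=|1-2z'|$, which are $|P-S|$ and $|P+S|$. For any
phases, eq.~(\ref{R}) gives
\be
2(1+y_s)\Rb\ge F\equiv x_1^2+x_2^2-2y_sx_1x_2\ge(1-y_s^2)\max(x_1^2,x_2^2)\;.
\label{F}
\ee
This proves eq.~(\ref{floor}) if $x_1\ge r$ or $x_2\ge r$. Otherwise write
$x_1=r-p$ and $x_2=r-q$ with $p,q>0$. In the first case $p\le2\zeta$ and
$q\le2z'$, and in general $p\le2|\zeta|$ and $q\le2|z'|$. Either way
$pq\le4\epsilon$. With $s=p+q$,
\be
F=\frac{1-y_s}2(2r-s)^2+\frac{1+y_s}2(s^2-4pq)\ge(1-y_s^2)r^2-2(1+y_s)pq\;,
\ee
where we have minimized over $s$. Eq.~(\ref{floor}) follows.

The first term of eq.~(\ref{floor}) is attained. For $r=1$ take $z'=0$ and
$1-2z=-y_s$. For $r<1$ take $\zeta=0$ and $1-2z'=-y_s(1-2z_H)$. Only one of
$a^{23}$, $a^{32}$ is needed, so $N$ and $H_{23}$ vanish, and the muon loop is
kept small by lowering $\lambda_{i22}$ and raising $\lambda'$. For example, in
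row A with $m_{\sn}=1$ TeV and $z_H=0$, the values $\lambda_{122}=0.002$ and
$\lambda'_{123}=0.033$ give the minimum with a loop mass of 0.03 eV. The minimum
over the low scale couplings is thus determined to within $4\epsilon$.

For real couplings, $\mu>0$ and $z_H\le0$, rows A and B give
\be
Br(\bs)_{\rm min}=1.7\times10^{-9}\;,
\ee
with or without $\delta$. To reach the value $2\times10^{-12}$ of \cite{ag} in
row A one needs $z_H>0.47$, that is, a large destructive Higgs penguin.

The scan of \cite{ag} used common values $\lambda$ and $\lambda'$ for all
couplings. This ansatz has $\lambda_{132}\ne0$, but it can be treated directly.
For real couplings and $\mu>0$ no term of ${\cal M}_{11}$ is negative, so
\be
\bar m\ge w^e_{33}\lambda^2+w^d_{33}\lambda'^2
\ge2\sqrt{w^e_{33}w^d_{33}}\;|\lambda\lambda'|\;.
\ee
Row A with 1 TeV sleptons gives $|\lambda\lambda'|\le1.3\times10^{-8}$, whereas
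the scan allowed $10^{-5}$.

\subsection{Constraints on the RPV mSugra parameter space}

Eq.~(\ref{exp}) corresponds to $\Rb=0.89\pm0.09$, or $0.71\le\Rb\le1.06$ at
$2\sigma$. We extend the upper end to 1.16, because the measured value rises by
$9.2\%$ if $\Ad=-1$ \cite{lhcb}. The couplings are real and $\mu>0$ unless stated
otherwise.

\paragraph{The product of the amplitudes.}
Take $z_H=0$. The $\bs$ data allow $z=z'=(1+\sqrt{\Rb})/2$, so by themselves they
give only $\zeta z'\lesssim1$. No improvement in precision can change this if the
decay stays SM-like. Rows A and B lower the limit to $8\times10^{-5}$ and
$9\times10^{-4}$, or to $3\times10^{-3}$ with $\delta$ included. On the negative
side eq.~(\ref{Rreal}) allows $\zeta z'$ down to about $-0.19$, which becomes
$-0.017$ and $-0.028$. For the complex couplings of eq.~(\ref{complex}), the limit
on $|\zeta z'|$ falls from about 1 to the same 0.017 and 0.028.

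\paragraph{The reversed amplitude.}
For any $z_H$, eq.~(\ref{delta}) removes the part of the ring on which both
$z-z_H$ and $z'$ exceed $\sqrt{\epsilon_++\delta}$. For $z_H\le0$ the reversed
amplitude needs $\zeta z'\ge0.84$, and is excluded in all four rows of
Table~\ref{out}. Restoring it would take $\bar m\simeq6$ eV for spectrum A and
1.8 eV for spectrum B. The remainder $\Delta$ would then have to be 30 to 100
times the heaviest neutrino mass and cancel against ${\cal M}$.

\paragraph{The rate asymmetry.}
Consider eq.~(\ref{eps}) in row A with $z_H=0$. By eq.~(\ref{Rreal}),
$(1-u)^2+\eta u^2=\Rb+4\eta zz'$ lies between 0.649 and 1.161. Hence
\be
-0.08\le u\le0.23\qquad{\rm or}\qquad0.83\le u\le1.14\;.
\ee
In the first interval $P^2\ge0.592$ and $S^2=u^2-4zz'\le0.121$. In the second
$P^2\le0.029$ and $S^2=(\Rb-P^2)/\eta\ge0.76$. Therefore
\be
\Ad\ge0.66\qquad{\rm or}\qquad\Ad\le-0.92\;.
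\ee
Present data allow the whole range $[-1,1]$ \cite{lhcb}. A measurement inside the
gap would rule out this case.

\paragraph{The $(m_A,\tan\beta)$ plane.}
Eq.~(\ref{F}) and $\Rb\le1.16$ give $|z-1/2|\le0.79$ for any $z'$. The
Cauchy--Schwarz inequality and eq.~(\ref{main}) give
$Z_0|\zeta|\le\sqrt{T/w_\mu}\,|a^{23}|$. Under the conditions of eq.~(\ref{eps}),
row A with 1 TeV sneutrinos has $w_\mu=7.1$ keV, $w_{sb}=51$ keV and
$T\le0.43\,{\rm eV/TeV}^2$. Then $(\sum_i\lambda_{i22}^2)^{1/2}\le0.008$, and
\be
\left|z_H-\tfrac12\right|\le0.79+64\Big(\sum_i\lambda'^{\,2}_{i23}\Big)^{1/2}.
\ee
Through eq.~(\ref{zH}) this limits $\tan^3\beta/m_A^2$ without an assumed cap on
$\lambda\lambda'$. For $\lambda'_{i23}\lesssim10^{-3}$ the second term is a small
correction, whatever the values of $\lambda_{i22}$ and $\lambda'_{i32}$. Hiding a
Higgs penguin that exceeds the limit by a term of order one requires
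$\lambda'_{i23}\gtrsim10^{-2}$.

\section{Conclusions}
\label{concl}

We have derived inequalities which tie the two sneutrino amplitudes in $\bs$ to
the neutrino masses and to $B_s$ mixing. For real couplings and $\mu>0$ they
survive all cancellations among the tree level and trilinear one loop mass terms,
with only three trilinear couplings set to zero.

At large $\tan\beta$ the product of the two amplitudes must lie below $10^{-4}$ to
$3\times10^{-3}$ in SM units, where $\bs$ data allow a value of one. Unless the
Higgs penguin is large and destructive, sneutrinos can therefore neither cancel
the SM amplitude nor reverse it. The lowest branching ratio is given by
eq.~(\ref{floor}), and equals $1.7\times10^{-9}$ for a constructive Higgs penguin.

These numbers assume that the uncomputed remainder $\Delta$ is small, and
Table~\ref{out} shows how they weaken when it is not. For $\mu<0$ or complex
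couplings the results are less general, because the tree level mass must then be
counted in $\Delta$.

\begin{thebibliography}{99}
\bibitem{sm} M.~Beneke, C.~Bobeth and R.~Szafron, arXiv:1908.07011.
\bibitem{lhcb} LHCb Collaboration, arXiv:2611.00230.
\bibitem{ag} A.~K.~Alok and S.~K.~Gupta, Eur.\ Phys.\ J.\ C {\bf 65}, 491 (2010),
arXiv:0904.1878.
\bibitem{llg} C.~Li, C.-D.~Lu and X.~Gao, arXiv:1301.3445.
\bibitem{dns} H.~K.~Dreiner, K.~Nickel and F.~Staub, arXiv:1309.1735.
\bibitem{agc} R.~Alonso, B.~Grinstein and J.~Martin Camalich, arXiv:1407.7044.
\bibitem{ans} W.~Altmannshofer, C.~Niehoff and D.~M.~Straub, arXiv:1702.05498.
\bibitem{yeg} G.~Yeghiyan, arXiv:1305.0852.
\bibitem{gol} E.~Golowich, J.~Hewett, S.~Pakvasa, A.~A.~Petrov and G.~Yeghiyan,
arXiv:1102.0009.
\bibitem{hs} L.~J.~Hall and M.~Suzuki, Nucl.\ Phys.\ B {\bf 231}, 419 (1984).
\bibitem{rev} R.~Barbier {\it et al.}, hep-ph/0406039, Sec.~5.1.
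\bibitem{rbr} S.~Rakshit, G.~Bhattacharyya and A.~Raychaudhuri, hep-ph/9811500.
\bibitem{al} A.~Abada and M.~Losada, hep-ph/9908352; hep-ph/0007041.
\bibitem{add} B.~C.~Allanach, A.~Dedes and H.~K.~Dreiner, hep-ph/0309196.
\bibitem{dhg} H.~K.~Dreiner, M.~Hanussek and S.~Grab, arXiv:1005.3309.
\bibitem{dkn} H.~K.~Dreiner, D.~K\"ohler and S.~Nangia, arXiv:2210.07253.
\bibitem{acsy} W.~Altmannshofer, M.~Carena, N.~R.~Shah and F.~Yu, arXiv:1211.1976.
\bibitem{bfgk} A.~J.~Buras, R.~Fleischer, J.~Girrbach and R.~Knegjens,
arXiv:1303.3820.
\bibitem{db} K.~De Bruyn {\it et al.}, arXiv:1204.1737.
\bibitem{mirsky} L.~Mirsky, Quart.\ J.\ Math.\ {\bf 11}, 50 (1960).
\bibitem{hpqcd} R.~J.~Dowdall {\it et al.}, arXiv:1907.01025.
\bibitem{planck} Planck Collaboration, arXiv:1807.06209.
\bibitem{katrin} KATRIN Collaboration, arXiv:2406.13516.
\bibitem{ks} LHCb Collaboration, arXiv:2001.10354.
\end{thebibliography}

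\end{document}
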